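\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mld}{mld}
\newcommand{\hvol}{\widehat{\vol}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
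\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\tX}{\widetilde X}
\newcommand{\tx}{\tilde x}
\newcommand{\PG}{\mathcal P_{A_1\times G_2}}
\newcommand{\ps}{\mathrm{ps}}

\title[K\"ahler--Einstein metrics on Mukai manifolds]{K\"ahler--Einstein metrics on\\ Mukai manifolds of genus at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Mukai manifold of genus at least seven and dimension at least four is K\"ahler--Einstein if and only if the linear space defining it is GIT polystable. As a consequence, every Mukai fourfold of genus seven is K-stable.
\end{abstract}

\maketitle

\section*{Introduction}
\subsection{Mukai manifolds}
A \emph{Mukai manifold} of genus $g$ is a smooth Fano $n$-fold $X$ with $\Pic X=\bZ L$, $-K_X=(n-2)L$ and $L^n=d:=2g-2$. Assume that $g\ge7$ and $n\ge4$. Then $X$ is a linear section of one of the following homogeneous varieties $M\subset\bP(V)$ of a simple group $G$. The embedding is unique up to $G$ \cite{Muk89,BKM25}.
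\[
\begin{array}{c|cccc}
g&7&8&9&10\\ \hline
M&\mathrm{OG}_+(5,10)&\Gr(2,6)&\mathrm{LG}(3,6)&G_2/P_2\\
G&\mathrm{Spin}_{10}&\SL_6&\mathrm{Sp}_6&G_2\\
m=\dim M&10&8&6&5
\end{array}
\]
We write $X=X_\Lambda=M\cap\bP(\Lambda^\perp)$, where $\Lambda\subset V^\vee$ has dimension $c=m-n$.

Kanemitsu \cite{Kan21} and, independently, Delcroix \cite{Del20} found K\"ahler--Einstein metrics on Pasquier's varieties $\mathcal P_{F_4}$ and $\PG$. The second of these is the general Mukai eightfold of genus $7$, and Kanemitsu deduced that the special eightfold is K-unstable. We extend these two statements on eightfolds to all $g\ge7$ and $n\ge4$.

\begin{theorem}\label{thm:main}
Let $X=X_\Lambda$ be a Mukai manifold with $g\ge7$ and $n\ge4$.
\begin{enumerate}
\item $X$ is K-semistable if and only if $\Lambda\in\Gr(c,V^\vee)$ is semistable for $G$.
\item $X$ has a K\"ahler--Einstein metric if and only if $\Lambda$ is polystable for $G$.
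\end{enumerate}
\end{theorem}

\begin{remark}
We prove (2) in the equivalent form of K-polystability \cite{CDS15,Tia15}. Two known cases enter the proof: $\PG$, and the fivefold of genus $9$ \cite{LPY21}. We also use two recent preprints on local volumes \cite{OAI26,Han26}.

Threefolds of genus $7$ and $8$ are K-stable by \cite{AZ23}, so in these genera the existence problem is settled in every dimension. Threefolds of higher genus are not treated here.
\end{remark}

In most families the semistability of $\Lambda$ follows from the smoothness of $X_\Lambda$.

\begin{corollary}\label{cor:main}
Mukai manifolds with $g\ge8$ and $n\ge4$, and Mukai fivefolds of genus $7$, are K-semistable. Every Mukai fourfold of genus $7$ is K-stable, hence K\"ahler--Einstein.
\end{corollary}

\begin{remark}
Our starting point is the moduli continuity method, in the form given by Spotti--Sun and Liu \cite{SS17,Liu22}. That method identifies a K-moduli space with a GIT quotient. For fourfolds of genus $7$, however, there are reducible semistable sections (Section~\ref{sect:remarks}). We therefore allow limits that are not linear sections of $M$, and separate them from the smooth sections by means of the discriminant.
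\end{remark}

\subsection{Organization of the paper}
Section~\ref{sect:prelim} collects known results and outlines the proof. Section~\ref{sect:limit} describes K-semistable degenerations in genus $7$ and $8$, and Section~\ref{sect:sym} studies sections with many symmetries. We prove Theorem~\ref{thm:main} in Section~\ref{sect:proof} and Corollary~\ref{cor:main} in Section~\ref{sect:remarks}.

\begin{convention}
The ground field is $\bC$, and $\bP(V)$ is the space of lines in $V$. A valuation means a positive multiple of a divisorial valuation. Families of $\bQ$-Fano varieties are $\bQ$-Gorenstein.
\end{convention}

\section{Preliminaries: valuative criteria and local volumes}\label{sect:prelim}

\subsection{K-stability}
Let $X$ be a $\bQ$-Fano $n$-fold with $-K_X\sim(n-2)L$ and $L^n=d$. For a valuation $v$, let $A(v)$ be its log discrepancy, and put
\[
S(v)=\frac1d\int_0^\infty\vol(L-tv)\,dt,\qquad T(v)=\sup\{t\mid\vol(L-tv)>0\}.
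\]
By the Brunn--Minkowski inequality, $\vol(L-tv)^{1/n}$ is concave on $[0,T(v)]$, and $(d-\vol(L-tv))/t^n$ is non-increasing. In particular $T\le(n+1)S$. The CM line bundle of a family $\pi\colon\sX\to B$ is the Deligne pairing $\lambda=-\pi_*(-K_{\sX/B})^{n+1}$.

\begin{theorem}[see \cite{Xu25}; for (4), \cite{Xu21,Hat22}]\label{thm:K}
\hfill
\begin{enumerate}
\item $X$ is K-semistable if and only if $A(v)\ge(n-2)S(v)$ for all $v$.
\item K-semistability is open. A K-semistable family over a punctured curve has a K-polystable filling after a finite base change. The bundle $\lambda$ descends to an ample $\bQ$-line bundle on the K-moduli space.
\item A log Fano pair with stability threshold $\delta<1$ has a special test configuration with negative Donaldson--Futaki invariant whose central fibre has the same $\delta$.
\item Let $\sX$ and $\sX'$ be $\bQ$-Fano families over a smooth pointed curve $(B,0)$, isomorphic away from $0$, with $\sX'_0$ K-semistable. Then the order at $0$ of a rational section of $\lambda$ computed for $\sX'$ is at most the order computed for $\sX$.
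\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.14]{Zhu21}, \cite{DS16}}]\label{thm:equiv}
Let a reductive group act on $X$. If $A(v)>(n-2)S(v)$ for every invariant $v$, then $X$ is K-polystable. If $X$ is smooth, it is enough to test those $v$ whose centre is rationally connected.
\end{theorem}

For the last sentence, special test configurations suffice by \cite{DS16}. The valuation of such a test configuration is the unique lc place of an lc pair $(X,\Delta)$ with $-K_X-\Delta$ ample \cite[Theorem 4.12]{Xu21}. By subadjunction its centre is of Fano type, hence rationally connected.

\begin{lemma}\label{lem:S}
\hfill
\begin{enumerate}
\item Suppose that $\mu^*L=P+E$ on a resolution, with $P$ nef and $E$ effective. Then the numbers $d_i=(\mu^*L)^{n-i}P^i$ are non-increasing, and $S(v)\ge\frac{v(E)}{(n+1)d}\sum_{i=0}^nd_i$.
\item Let $F$ be a prime divisor of degree $e=L^{n-1}F$ which is a general member of a pencil. Then $S(F)\ge d/(2ne)$, strictly if $T(F)>d/(ne)$.
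\end{enumerate}
\end{lemma}

\begin{proof}
For (1), integrate $\vol(L-tv(E)v)\ge((1-t)\mu^*L+tP)^n$ over $[0,1]$. In (2), the strict transform of $F$ on a resolution of the pencil is nef. Siu's inequality gives $\vol(L-tF)\ge d-net$.
\end{proof}

\subsection{Local volumes}
We denote by $\hvol(x,X)$ the normalized volume of a klt singularity of dimension $n$.

\begin{theorem}\label{thm:local}
\hfill
\begin{enumerate}
\item For a log Fano pair, $\hvol(x,X,\Delta)\ge\bigl(\frac{n}{n+1}\delta(X,\Delta)\bigr)^n(-K_X-\Delta)^n$ \textup{(Liu, Blum--Jonsson; see \cite{Han26})}.
\item A quasi-\'etale Galois cover of germs multiplies $\hvol$ by its degree, also for pairs. The minimizing valuation $v$ is K-semistable; in particular $v(f)\ge A(v)/n$ for $f\in\mathfrak m_x$ \cite{XZ21}.
\item If $x$ is singular, then $\hvol(x,X)\le2(n-1)^n$ \cite{OAI26}.
\item $\hvol(x,X)\le n^{n-1}\mld_xX$ \cite{Han26}.
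\item A lower bound for $\hvol/n^n$ at all points passes to general hyperplane sections, with $n$ replaced by $n-1$. A non-isolated fourfold singularity has $\hvol\le\frac{16}{27}4^4$ \cite[Section 2.3]{Liu22}.
\end{enumerate}
\end{theorem}

\subsection{Invariants}
Let $H$ be the hyperplane class and $h$ the Pl\"ucker class. On the family of $n$-dimensional sections $X_\Lambda$ we have $-K=(n-2)H-h$ and $\pi_*H^{n+1}=dh$. Hence
\[
\lambda=\nu h,\qquad \nu=3d(n-2)^n.
\]
So an invariant $f$ on $\Gr(c,V^\vee)$ defines a section $s_f$ of the $\bQ$-line bundle $\frac{\deg f}{\nu}\lambda$ for any family of Mukai manifolds. It does not depend on the embedding in $M$.

The dual variety $M^\vee$ is a hypersurface for $g\ge8$. For $g=7$ it is again a spinor tenfold, and the contact loci are $\bP^4$'s \cite{Kuz18}. Suppose that $c\ge1$, and that $c\ge5$ if $g=7$. Then the $\Lambda$ for which $X_\Lambda$ is not a smooth $n$-fold form a hypersurface \cite[Chapter 3]{GKZ94}. We call its equation the \emph{discriminant}.

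For semistable $\Lambda$, let $\Lambda^{\ps}$ be a polystable point in the closure of its orbit.

\begin{lemma}\label{lem:git}
Let $X_\Lambda$ be a smooth $n$-fold.
\begin{enumerate}
\item If $X_\Lambda$ is K-semistable, then $\Lambda$ is semistable.
\item If the discriminant exists, then $\Lambda$ is semistable and $X_{\Lambda^{\ps}}$ is a smooth $n$-fold.
\item Whenever $\Lambda$ is semistable, $\dim X_{\Lambda^{\ps}}=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a section of a multiple of $\lambda$ on the K-moduli space that does not vanish at $X_\Lambda$. Its pull-back has an invariant divisor of positive degree on the Grassmannian, and the support of this divisor misses $\Lambda$.

(2) The discriminant is an invariant that does not vanish at $\Lambda$.

(3) We may assume that $g=7$ and $c\le4$. Suppose that $\dim X_{\Lambda'}>n$. Each point of an excess component lies in the contact locus of an element of $\Lambda'$. So $\dim(\bP(\Lambda')\cap M^\vee)\ge7-c$, which forces $\bP(\Lambda')\subset M^\vee$. Then $\Lambda'$ lies in a tangent space of the cone over $M^\vee$. This tangent space is the positive part for a one-parameter subgroup with weights $5,1,-3$. Thus $\Lambda'$ is unstable.
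\end{proof}

\subsection{Outline of the proof}
We shall prove the following statement.
\begin{equation}\label{eq:goal}
\text{If $X_\Lambda$ is smooth and $\Lambda$ is semistable, then $X_{\Lambda^{\ps}}$ is K-polystable.}
\end{equation}
It implies that $X_\Lambda$ is K-semistable, and that $X_\Lambda$ is K-polystable exactly when $X_\Lambda\simeq X_{\Lambda^{\ps}}$. Theorem~\ref{thm:main} then follows from Lemma~\ref{lem:git} and the uniqueness of the embedding.

For $g=9,10$ we apply Theorem~\ref{thm:equiv}. For $g=7,8$ we construct a degeneration $M_u$ of $M$ and show that K-semistable limits are linear sections of some $M_u$. For a suitable $f$, the section $s_f$ extends and vanishes along $u=0$. Theorem~\ref{thm:K}(4) then rules out $u=0$ for a family that also has a smooth limit.

\section{Geometry of K-semistable degenerations}\label{sect:limit}

In this section $g\in\{7,8\}$ and $4\le n\le8$. Let $\sX\to(B,0)$ be a $\bQ$-Fano family over a smooth curve whose fibres away from $0$ are Mukai $n$-folds of genus $g$. Put $X=\sX_0$.

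The hyperplane class extends to a Weil divisor $\sL$ with $(n-2)\sL\sim-K_{\sX}$ near $X$. Put $L=\sL|_X$. The sheaves $\sO(k\sL)$ are Cohen--Macaulay, so by vanishing $h^0(X,kL)$ is the same as on the general fibre (cf.\ \cite[Section 3]{Liu22}).

\begin{condition}\label{cond}
One of the following holds.
\begin{enumerate}
\item[(a)] $X$ is K-semistable. We put $r=n-2$.
\item[(b)] $(g,n)=(7,8)$, and there are $D\in|L|$ and $0\le b<3/8$ such that $\delta(X,bD)\ge0.999$ and $r:=(6-b)\delta(X,bD)>45/8$.
\end{enumerate}
\end{condition}

We assume this condition throughout the section. Case (b) is needed only for sevenfolds in Proposition~\ref{prop:exist}. In both cases
\begin{equation}\label{eq:r}
A(v)\ge rS(v)\quad\text{for all }v.
\end{equation}

\subsection{The polarization}

\begin{proposition}\label{prop:Cartier}
$\sL$ is Cartier.
\end{proposition}

\begin{proof}
Suppose that $\sL$ has index at least $2$ at $x\in X$. Let $\widetilde\sX$ be the index one cover, and $\tx\in\tX$ its central fibre.

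\emph{Step 1: reduction to $(g,n)=(7,4)$.}
The point $\tx\in\tX$ is singular. Otherwise the fixed locus of the covering group would be smooth over $B$, whereas the group acts freely on the other fibres.

In case (a), Theorem~\ref{thm:local}(1)--(3) gives $d\le\bigl(\frac{n^2-1}{n(n-2)}\bigr)^n$. The right side is less than $13$ for $n=4$ and less than $11$ for $n\ge5$.

In case (b), the pull-back of $D$ is Cartier and contains $\tx$. So the same results give
\[
12\bigl(0.999\cdot\tfrac89(6-b)\bigr)^8\le(1-b/8)^8\,7^8,
\]
which is false for $0\le b\le3/8$. Hence $(g,n)=(7,4)$.

\emph{Step 2: there is a valuation $v$ with $A(v)\le3/2$ and $v(|L|)\ge1$.}
We have $\hvol(x,X)>78.6$ and $\hvol(\tx,\tX)\le162$. Hence the index is $2$ and $\hvol(\tx,\tX)>157$. By Theorem~\ref{thm:local}(5), $\tx$ is an isolated singularity. Thus $K_{\sX}\sim-2\sL$ is Cartier, and $\sL$ is Cartier outside a finite set. Theorem~\ref{thm:local}(4) gives $\mld_{\tx}\tX\ge3$ and $\mld_xX\ge2$.

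The germ $\tX$ is not a hypersurface. If it were, we could embed $\widetilde\sX$ equivariantly in $\bC^5\times B$. Since $\tx$ is an isolated fixed point, the five coordinates would be odd and the equation even. The residue form would then be odd, so $K_{\sX}$ would not be Cartier.

Terminal Gorenstein threefold singularities are hypersurfaces, so a general hyperplane section through $\tx$ is not terminal. By adjunction, some divisor $E_0$ over $\tx$ has $A(E_0)\le a+1$, where $a=\ord_{E_0}\mathfrak m_{\tx}$. As $A(E_0)\ge3$, we get $A(E_0)/a\le3/2$. Every member of $|L|$ pulls back to a Cartier divisor through $\tx$. So the restriction $v$ of $a^{-1}\ord_{E_0}$ to $X$ is as required. By \eqref{eq:r}, $S(v)\le3/4$.

\emph{Step 3: the image of $|L|$.}
Take a resolution $\mu\colon\widehat X\to X$ on which $v$ appears and $\mu^*|L|=|P|+E$, with $|P|$ free. Let $\widehat X\to Z$ be the Stein factorization of the morphism given by $P$. Let $\Gamma$ be a general fibre, and put $k=\dim Z$. The variety $Z$ is rationally connected, and its polarization has $10$ sections. Hence $\deg Z\ge10-k$.

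Suppose that $k=4$. Then $\vol(L-v)\ge6$, and the concavity properties of the volume give
\[
12S(v)\ge\int_0^112\cdot2^{-t}dt+\int_1^{1.1}(12-6t^4)\,dt>9,
\]
a contradiction.

Suppose that $k\le3$ and that $Z$ has sectional genus $0$, which is automatic for $k=1$. Then $Z$ is a rational normal scroll of degree $10-k>2k$. Its ruling gives a prime divisor $F\subset X$ with $T(F)\ge3$. This contradicts $T(F)\le5S(F)\le5/2$. So $k\in\{2,3\}$, the sectional genus is positive, and $\deg Z\ge11-k$.

Suppose that $k=2$. Then $9L^2\Gamma\le d_2\le12$. By Step 2, $2L^2\Gamma$ is an integer, so $L^2\Gamma\le1$. Let $w=\ord_\Gamma$, so that $A(w)=2$. The normal bundle of $\Gamma$ is trivial, hence $\vol(L-tw)\ge12-6t^2$. Also $T(w)\ge3$, since a triple point on $Z$ imposes six conditions. By concavity,
\[
12S(w)\ge\int_0^1(12-6t^2)\,dt+\int_1^36\Bigl(\frac{3-t}2\Bigr)^4dt=12.4,
\]
contrary to \eqref{eq:r}.

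Suppose that $k=3$. Lemma~\ref{lem:S}(1) for $v$ gives $12+3d_3\le45$. Since $d_3\ge8L\Gamma$ and $2L\Gamma\in\bZ$, we get $L\Gamma\le1$.

We claim that $\Gamma$ is rational. We may assume that $\widehat X$ maps to a resolution $\widehat Z$ of $Z$. By vanishing, canonical forms on a curve section lift to sections of $K_{\widehat Z}+2P$. If $\Gamma$ had positive genus, then $K_{\widehat X/\widehat Z}$ would be pseudo-effective by weak positivity. So $K_{\widehat X}+2P\sim_{\bQ}K_{\widehat X/X}-2E$ would be pseudo-effective. This is impossible, because the positive part of the last divisor is exceptional and its coefficient at $v$ is negative.

Now $-2=-2L\Gamma+K_{\widehat X/X}\Gamma$, with $K_{\widehat X/X}\ge0$. Hence $E\Gamma=L\Gamma=1$, and a component $w$ of $E$ meeting $\Gamma$ has $A(w)=1$. By Step 2 its centre is not a non-Cartier point, so $w(E)\ge1$. Lemma~\ref{lem:S}(1) gives $S(w)\ge(12+3\cdot8)/60>1/2$, contrary to \eqref{eq:r}.
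\end{proof}

\subsection{Curve sections}
By \cite{Amb99}, very general members of $|L|$ cut out a canonical Gorenstein Fano threefold $Y$ and a K3 surface $\Sigma\subset Y$ with Du Val singularities. Sections of $kL$ restrict surjectively. The threefold $Y$ deforms to a smooth prime Fano threefold of genus $g$. Since $H^2(\sO_Y)=0$, it has Picard number one.

\begin{proposition}\label{prop:curve}
$L$ is very ample. Let $C$ be a general curve section. If $g=7$, then $C$ has no $g^2_6$. If $g=8$, then $C$ has no $g^1_4$, and no $g^2_7$ is a theta characteristic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:S}(2), the members of a pencil on $X$ have degree
\begin{equation}\label{eq:pencil}
e\ge rd/2n\ge3 .
\end{equation}

\emph{Step 1: base points, hyperelliptic and trigonal curves.}
If $|L|$ has base points, then the anticanonical image of $Y$ is the cone over a rational normal curve of degree $g$ \cite{JR06}. So the image of $X$ is also a cone over this curve. Its ruling has $T(F)\ge g>(n+1)/r$, which is impossible.

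If $C$ is hyperelliptic, then $X$ is a double cover of a scroll, and the ruling has $e=2$. So $C$ is not hyperelliptic, and $L$ embeds $X$ as an arithmetically Gorenstein variety.

If $C$ is trigonal, then the quadrics through $X$ define a scroll of dimension $n+1$ and degree $g-2$, whose ruling has $e=3$. Equality in \eqref{eq:pencil} forces $(g,n)=(7,4)$ and $T(F)\le1$. The scroll is then $\bP^1\times\bP^4$, contrary to $\rho(Y)=1$.

\emph{Step 2: $Y$ has hypersurface singularities.}
Let $y\in Y$ be a point of another kind. There is a crepant divisor over $y$, and the multiplicity of $y$ is its embedding dimension minus one \cite[4.57, 5.34, 5.35]{KM98}. As $Y\subset\bP^{g+1}$, we get $\hvol(y,Y)\le g$. But Theorem~\ref{thm:local}(1) and (5) give $\hvol(y,Y)\ge27d(r/(n+1))^n>g$.

\emph{Step 3: $C$ has no $g^2_6$.}
Otherwise $C$ is cut out by a quadric $q$ on a del Pezzo surface or an elliptic cone of degree $g-1$ \cite{Sch86}. Let $(F_\bullet,\partial)$ be the minimal resolution of this surface. It is self-dual, and $\partial_2,\partial_3$ are linear. The linear strand of the resolution of $C$ begins with $F_3\to F_2\to F_1\oplus\langle q\rangle$.

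Lift this resolution to that of $X$, with new variables $t_i$. The component $F_2\to\langle q\rangle$ has the form $\sum t_iw_i$, with $w_i$ constant and $w_i\partial_3=0$. The dual of $F_\bullet$ is exact and minimal, so $w_i=0$. Thus the equations of the surface lift together with all their syzygies. Therefore $Y$ is a quadric section of a four-dimensional scheme $W_4$.

By Step 2, $W_4$ is a local complete intersection outside a finite set. Let $W_3$ be a general hyperplane section of it. Adjunction for the virtual tangent bundles gives
\[
c_3(Y)=2c_3(W_3)-c_2(\Sigma)=2c_3(W_3)-24 .
\]
By Riemann--Roch, $c_3(W_3)$ is even, so $4$ divides $c_3(Y)$. But $c_3(Y)$ is the Euler number of a smooth prime Fano threefold of genus $7$ or $8$, namely $-10$ or $-6$.

\emph{Step 4: if $g=8$, then $C$ has no $g^1_4$.}
Otherwise $\Sigma$ has an elliptic pencil $|F|$ of degree $4$, by Step 3 and \cite[Lemma 8.3]{Knu01}. By \cite{RS}, $F$ extends to a Weil divisor on $X$. Restriction to $C$ shows that $H^1(\Sigma,F-jL)=0$ for $j\ge0$. Descending induction on $j$ gives the same vanishing on the sections of higher dimension. So the pencil extends to $X$, and \eqref{eq:pencil} gives $n=4$.

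The members of the pencil span $\bP^5$'s. These sweep out the scroll of a bundle $\mathcal A=\bigoplus_{i=1}^6\sO_{\bP^1}(a_i)$, with $\sum a_i=5$ and $0\le a_i\le T(F)\le5/2$. The type $(1,1,1,1,1,0)$ is impossible, because $Y$ would miss the vertex and map onto $\bP^1$. So the type is $(2,1,1,1,0,0)$ or $(2,2,1,0,0,0)$.

By Step 3 and \cite{Sch86}, the quadrics through the divisors of the $g^1_4$ form the bundle $\sO(2)\oplus\sO(1)$. Its sections come from quadrics through $C$, and these lift to $X$. Hence the subbundle of $\Sym^2\mathcal A$ of quadrics through the members of $|F|$, which has rank at most $2$, is also $\sO(2)\oplus\sO(1)$. Thus $X$ is the image of a complete intersection $q_1=q_2=0$ of classes $2L-2F$ and $2L-F$. By the Koszul resolution, these images form a flat family. By openness we may take $q_1,q_2$ general.

Give the fibre coordinates the weights $a_i$. The parts of $q_1$ and $q_2$ of weights $2$ and $1$ then form a regular sequence. So $\Sym^k\mathcal A/(q_1,q_2)\simeq\bigoplus\sO(a)$, where $a$ runs over the weights in degree $k$ of the complete intersection ring defined by these parts. The sum $\sum_{j\ge1}h^0(kL-jF)=\sum a(a+1)/2$ is asymptotic to $\kappa k^5/5!$, where $\kappa$ is the coefficient of $t^2$ in
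\[
\frac{(2-2t)(2-t)}{\prod(1-a_it)} .
\]
This coefficient is $36$ or $40$. Hence $S(F)=\kappa/70>1/2$, a contradiction.

\emph{Step 5: theta characteristics.}
Let $g=8$, and suppose that $C$ has a theta characteristic $\alpha$ with $h^0(\alpha)=3$. It is unique. Indeed, for a second one $\alpha'$, the kernel of $H^0(\alpha)\otimes H^0(\alpha')\to H^0(\alpha+\alpha')$ would have dimension at least $2$, and so contain a tensor of rank $2$. Then $\alpha-D\sim\alpha'-D'$ would be a pencil, with $\deg D\le2$, and $2D\sim2D'$ would contradict Step 4.

The Picard group of the generic curve section is $\Cl X$, since the universal curve section is a Grassmann bundle over $X$ whose fibres are integral in codimension one. The Brauer obstruction to descending $\alpha$ is killed by $2$ and by $h^0(\alpha)=3$. So $L\sim2\Theta$ for a Weil divisor $\Theta$, and $h^0(X,\Theta)=3$ by vanishing.

On the minimal resolution of $\Sigma$, the moving part of $|\Theta|$ has degree $7$ and square $2$, while $\Theta^2=7/2$. So the fixed part contains a $(-2)$-curve with coefficient at least $1/2$. This curve comes from a divisor $v$ over $X$ with $A(v)=1$. Applying Lemma~\ref{lem:S}(1) to twice the moving part, we get
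\[
S(v)\ge\frac{14+14+8}{14(n+1)}>\frac1{n-2},
\]
a contradiction.
\end{proof}

\subsection{A degeneration of $M$}\label{ss:Mu}
We write $V=V_z\oplus V_y$ and define $M_u\subset\bP(V)$ for $u\in\bA^1$ as follows.
\begin{itemize}
\item For $g=7$, let $z\in\Hom(\bC^2,\bC^4)$ and $y\in\Hom(\bC^4,\bC^2)$, and identify $\wedge^2\bC^4$ with its dual. The equations are $yz=0$ and $\wedge^2z=u^2\wedge^2y$. Put $W=\bP^1\times\bP^3$ and $\sE=\sO(1,2)^{\oplus2}$.
\item For $g=8$, let $z$ be a $3\times3$ matrix and $y=(y',y'')$ a pair of vectors. The equations are $y'z=0$, $zy''=0$ and $\wedge^2z=u^2y'\otimes y''$. Put $W=\bP^2\times\bP^2$ and $\sE=\sO(2,1)\oplus\sO(1,2)$.
\end{itemize}
For $u=1$ these are the equations of $M$. For $u\ne0$, the map $(z,y)\mapsto(z,uy)$ identifies $M_u$ with $M$. We regard $W\subset\bP(V_z)=\bP^g$ as the locus of matrices of rank one.

A curve $C$ as in Proposition~\ref{prop:curve} is either a transversal linear section of $M$, or the zero locus of a section of $\sO(1,1)\oplus\sE$ on $W$ \cite{Muk93,Muk95,IM03}. In the second case, a section of $\sE$ arises from the bilinear equations by substituting linear forms in $z$ for $y$. By the Koszul resolution and Petri's theorem, the ring of $C$ is then the quotient of the ring of $M_0$ by $m-1$ linear forms. Comparing Hilbert functions, we see that the family $M_u$ is flat with arithmetically Gorenstein fibres.

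\begin{lemma}\label{lem:normal}
Write $C=\phi_0^{-1}(M_{u_0})$ as above, with $\phi_0\colon\bC^g\to V$ linear. Let $\sN$ be the normal bundle of $C\subset\bP^{g-1}$.
\begin{enumerate}
\item The natural map $V\to H^0(\sN(-1))$ is bijective, and $H^0(\sN(-2))=0$.
\item The map $(u,\phi)\mapsto\phi^{-1}(M_u)$ to the Hilbert scheme is flat at $(u_0,\phi_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_0\ne0$. In terms of the tautological bundles, $\sN_M$ is $\mathcal U(2)$ for $g=7$ and $\wedge^2\mathcal Q(1)$ for $g=8$. By Bott's theorem it has no intermediate cohomology, $H^0(\sN_M(-1))=V$, and $H^0(\sN_M(-2))=0$. Moreover $H^0(\sN_M)$ is a quotient of $V\otimes V^\vee$. The Koszul resolution gives (1), and shows that the map in (2) is smooth.

Let $u_0=0$. The bundle $\sN_W(-1)$ is the box product of the two tautological quotient bundles. The Koszul resolution of $C\subset W$ and the K\"unneth formula give
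\[
H^0(C,\sN_W(-1))=V_z,\qquad H^0(C,\sN_W(-2))=0 .
\]
Next, $\sN_{C/W}(-1)=\sO_C\oplus\sE(-1,-1)|_C$ has $1+\dim V_y$ sections, and $\sN_{C/W}(-2)$ has none. As $\sN_{C/\bP^g}=\sN\oplus\sO(1)$, we get $h^0(\sN(-1))\le\dim V$ and $H^0(\sN(-2))=0$. If $(z,y)$ is in the kernel of the map in (1), then $z=0$ by the first equality above, and $y=0$ by the bilinear equations. This proves (1).

In (2) the source and the target are smooth. Their dimensions differ by $47$ for $g=7$ and by $37$ for $g=8$. We compute the dimension of the fibre. The linear series defining $C\to W$ are isolated, as their Petri map is surjective. So the $z$-component of $\phi$ depends only on a choice of bases, which gives $19$, respectively $17$, parameters. The $y$-component lies in the kernel of the surjection $V_y\otimes H^0(K_C)\to H^0(\sE|_C)=\bC^{28}$. This gives $28$, respectively $20$, parameters. The fibre has the expected dimension, and flatness follows.
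\end{proof}

The next argument is a relative form of the extension theory of canonical curves; see \cite{CDS20}.

\begin{proposition}\label{prop:model}
After a finite base change, the completion of $\sX$ over $0$ is $M_{u(t)}\cap\bP(\Lambda(t)^\perp)$ for an arc $(u(t),\Lambda(t))$ in $\bA^1\times\Gr(c,V^\vee)$ with $u\not\equiv0$. In case \textup{(b)}, $u(0)\ne0$.
\end{proposition}

\begin{proof}
Lift the equations of $C\subset X$ to sections $t_1,\dots,t_{n-1}$ of $\sL$. They cut out a family of curves $\mathcal C$. By Lemma~\ref{lem:normal}(2), after a base change $\mathcal C=\phi^{-1}(M_u)$ over $\bC[[t]]$.

The section ring of $\sX$ is a graded deformation of that of $\mathcal C$, with parameters $t_i$. Its first order term is a tuple of sections of $\sN_{\mathcal C}(-1)$. By Lemma~\ref{lem:normal}(1) and Nakayama's lemma, these come from vectors $v_i\in V[[t]]$. Put $\Phi=\phi+\sum t_iv_i$. Then $\Phi^{-1}(M_u)$ is a flat deformation with the same first order term. Two graded deformations that agree modulo $(t_1,\dots,t_{n-1})^k$ differ at the next order by sections of $\sN_{\mathcal C}(-k)$. For $k\ge2$ there are none. Hence $\sX=\Phi^{-1}(M_u)$.

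If $\Phi$ were not injective at $t=0$, then $X$ would be a cone. The blow-up of a vertex has $A=n-3$ and $S=n/(n+1)$, contrary to \eqref{eq:r}.

A fibre with $u=0$ maps rationally to the first factor of $W$. So it carries a pencil of degree $4$ if $g=7$, and of degree $7$ if $g=8$. This is impossible on a Mukai manifold. In case (b) it is impossible on $X$, by \eqref{eq:pencil}.
\end{proof}

\subsection{Extension of invariants}

\begin{proposition}\label{prop:extend}
Let $f$ be a non-constant invariant. If $n=4$, let it be the discriminant. On the family of $n$-dimensional sections $M_u\cap\bP(\Lambda^\perp)$, the section $s_f$ is regular and vanishes along $u=0$.
\end{proposition}

\begin{proof}
Let $\tau\in\bC^*$ act by $(u,z,y)\mapsto(\tau u,z,\tau^{-1}y)$. We compute with equivariant classes, and write $\eta$ for the class of $\{u=0\}$.

Put $\xi=\sO(1,1)$ and $\mathcal Y=\ker(V_y\otimes\sO_W\to\sE(-\xi))$, a bundle of rank $m-4$. Then $M_0$ is the birational image of $\bP_W(\sO(-\xi)\oplus\mathcal Y)$. The Segre class $c(\sE(-\xi))/(1-\xi)$ shows that the numbers $H^{m-i}\xi^i$ are $d,d,d,d-2,d-8,0,\dots$. The degree in $z$ is the order of vanishing along a divisor of class $H-\xi$. So its normalized mean on the ring of $M_0$ is
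\[
\frac1d\int_0^1((1-t)H+t\xi)^mdt=\frac{5d-10}{(m+1)d}.
\]
Away from $z=0$, the affine cone over $M_0$ is the total space of $\mathcal Y$ over the punctured cone over $W$. So its volume form has degree $m-4$ in $y$. Therefore, on the family $M_u$,
\[
\pi_*H^{m+1}=((m-4)d+10)\eta,\qquad -K=(m-2)H-(m-4)\eta .
\]
Put $h'=h+(m-4)\eta$. On the family of sections we get $\pi_*H^{n+1}=dh'+10\eta$ and $-K=(n-2)H-h'$. Thus
\[
\lambda=\nu(h+c\eta+\epsilon\eta),\qquad \epsilon=n-4-\frac{10(n-2)}{3d}.
\]

For $u\ne0$ the section is isomorphic to $X_{\Lambda_u}$, where $\Lambda_u=\{(uk_z,k_y)\mid(k_z,k_y)\in\Lambda\}$. Evaluated on a basis of $\Lambda$, the polynomial $f(\Lambda_u)$ is an invariant section of $(\deg f)(h+c\eta)$. Hence
\[
s_f=u^{\epsilon\deg f}f(\Lambda_u).
\]
For $n\ge5$ we have $\epsilon>0$, and we are done. For $n=4$ we must bound the order of $f(\Lambda_u)$ at $u=0$, for general $\Lambda$.

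Let $g=8$. Then $f$ is the discriminant of the cubic surface $\mathrm{Pf}|_\Lambda$. It has degree $32$ in the cubic, so $\deg f=24$ and $\epsilon\deg f=-80/7$. The Pfaffian is odd in $k_z$, so $u^{32}$ divides $f(\Lambda_u)$.

Let $g=7$. By biduality, $X_\Lambda$ is smooth exactly when $\bP(\Lambda)$ meets $M^\vee$ transversally, in $12$ points. The Jacobian $J$ of this intersection is a section of $2H+h$ on the incidence variety. We may take for $f$ the equation of the direct image of its divisor. Then $\deg f=36$ and $\epsilon\deg f=-20$. For a linear form $\ell$ we have, up to a unit,
\[
f=\mathrm{Ch}(\Lambda\cap\ell^\perp)^2\prod_p(J/\ell^2)(p).
\]
Here $\mathrm{Ch}$ is the Chow form of $M^\vee$, and $p$ runs over the $12$ points.

The scheme $\bP(\Lambda_u)\cap M^\vee$ is a general linear section of the family $M_u$ with $z$ and $y$ interchanged. So the $12$ points are holomorphic in $u$ at $u=0$. Their limits lie on the surface $\bP(\Lambda_0)\cap M^\vee=\bP^5\cap(\bP^1\times\bP^3)$, where the Jacobian matrix has corank at least $2$. For general $\ell$, each factor of the product thus vanishes to order at least $2$. So $u^{24}$ divides $f(\Lambda_u)$.
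\end{proof}

\section{Geometry of symmetric sections}\label{sect:sym}

\subsection{Centres of codimension two}

\begin{lemma}\label{lem:codim2}
Let a reductive group act on a Mukai manifold $X$ with $g\ge7$ and $n\in\{4,5\}$. Assume that every invariant rationally connected subvariety has codimension at most $2$. Assume that those of codimension $2$ have degree $k\ge d/4$ if $n=4$, and $k\ge d$ if $n=5$. Then $X$ is K-polystable.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:equiv}. A prime divisor on $X$ has $S\le1/(n+1)$. So let $v=\ord_E$ have a centre of codimension $2$ and degree $k$, and put $A=A(v)$.

On the generic hyperplane section, over the function field of $|L|$, $v$ induces a valuation $v'$ with the same log discrepancy. Filtering sections by their order along the hyperplane gives $S(v)\le\frac n{n+1}S(v')$. We repeat this down to a K3 surface. Its geometric Picard group is $\bZ L$, and the centre is a closed point of degree $k$.

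The surface on which only $E$ is extracted has Picard number two, and $-E^2\ge4k/A^2$. Let $\tau\le T$ be the nef and pseudo-effective thresholds of $L-tE$. The Zariski decomposition gives $\tau T=d/(-E^2)$ and $S=(\tau+T)/3$ on this surface, as in \cite{AZ23}. Thus
\[
S(v)\le\frac{\tau+T}{n+1},\qquad \tau T\le\frac{d}{4k}A^2 .
\]
We need $\tau+T<\frac52A$ for $n=4$, and $\tau+T<2A$ for $n=5$. This is clear if $\tau=T$.

Otherwise $T=v(D)/j$ for a prime divisor $D\in|jL|$. Let $\mu$ be its multiplicity at the centre, so that $v(D)<\mu A$. The curve $D$ has at most $j$ geometric components, so the genus formula gives $k\mu(\mu-1)\le j^2d+2j$. If $k\ge d/4$, then $\mu\le2j$. So $T<2A$ and $\tau T\le A^2$, whence $\tau+T<\frac52A$. If $k\ge d$, then $\mu\le j$, so $\tau\le T<A$.
\end{proof}

\subsection{K-semistable members}

\begin{proposition}\label{prop:exist}
For $g\in\{7,8\}$ and $4\le n\le8$, the general Mukai $n$-fold of genus $g$ is K-semistable.
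\end{proposition}

\begin{proof}
By openness, one K-semistable section is enough, and it may be singular. For $g=8$ and $n\ge7$ the smooth sections are homogeneous. For $(g,n)=(7,8)$ we take $\PG$ \cite{Kan21,Del20}.

\emph{Genus $8$, $n=4,5,6$.}
Let $X_5=\{p_{12}=p_{34}=p_{56}=0\}$. Its points are given by $2\times6$ matrices with columns $a_iw_i,b_iw_i$, where $w_i\in\bC^2$ and $i=1,2,3$. It is a normal toric fivefold, with homogeneous coordinates $a_i$, $b_i$ and $z_i=w_{i+1}\wedge w_{i+2}$. The group $\mathfrak S_3=\langle(135)(246),(14)(23)(56)\rangle$ acts on it and fixes only the centre of its polytope. So every irreducible $\mathfrak S_3$-invariant subvariety meets the open torus orbit. By Theorem~\ref{thm:equiv}, $X_5$ is K-polystable.

Let $X_4=X_5\cap\{p_{14}+p_{36}+p_{52}=0\}$. It is a torus quotient of the hypersurface $a_1b_2z_3+a_2b_3z_1+a_3b_1z_2=0$, so it has rational singularities. A three-dimensional diagonal group acts on it. The quotient of its open part is $\bP^1$ minus three points, on which $\mathfrak S_3$ has no fixed point. So there is no proper invariant irreducible subvariety, and $X_4$ is K-polystable.

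The group $\SL_2^3\rtimes\mathfrak S_3$ acts on the smooth sixfold $X_6=\{p_{12}=p_{34}=p_{56}\}$. It is transitive on $X_6\setminus X_5$ and on $\{z_1z_2z_3\ne0\}\subset X_5$. The only invariant divisor over $X_6$ is therefore $X_5$, which has $S=1/7<1/4$.

\emph{Genus $7$, $n=6$.}
In the coordinates of Subsection~\ref{ss:Mu}, set the last row of $z$ and the last column of $y$ equal to zero. We obtain the variety of complexes $\bC^2\to\bC^3\to\bC^2$ with both ranks at most one. It is a sixfold with rational singularities \cite{DCS81,Kem75}. The group $\GL_2\times\GL_3\times\GL_2$ has an open orbit and two closed ones, and transposition exchanges the latter. So Theorem~\ref{thm:equiv} applies.

\emph{Genus $7$, $n=4,5$.}
The group $R=\mathrm{PSL}_2(\mathbf F_{11})$ has two irreducible orthogonal representations $U$ of dimension $10$, in which an involution has trace $-2$ and $2$. Each gives an action on $M$. On $V^\vee$, an element of order $11$ has the eigenvalue $1$ once, five eigenvalues once, and five eigenvalues twice. Its fixed vector $p$ is a pure spinor. Since $U$ is irreducible, $R$ fixes no point of $M$ or $M^\vee$. Also $R$ does not embed in the plane Cremona group \cite{DI09}. So invariant rationally connected subvarieties have dimension at least $3$. On a smooth fivefold section, $H^4$ is generated by $L^2$. By Lemma~\ref{lem:codim2}, it remains to find smooth invariant sections.

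For trace $-2$, involutions lift to elements of order $4$. So $V^\vee$ is a sum of faithful representations of $\SL_2(\mathbf F_{11})$, which must have dimensions $6$ and $10$. Let $\Lambda$ be the first. It contains $p$, and the orbit of $[p]$ has $12$ points. The stabilizer of $[p]$ acts irreducibly on $\Lambda/\bC p$. If $\bP(\Lambda)$ were not transversal to $M^\vee$ at $[p]$, it would lie in the tangent spaces at all $12$ points, and hence in $M^\vee$. But $M^\vee$ contains no $\bP^5$. As $\deg M^\vee=12$, these points are the whole intersection, and $X_\Lambda$ is a smooth fourfold.

For trace $2$, the group $R$ itself acts on $V^\vee$. The trace of an element of order $11$ is irrational, so there is an irreducible summand $\Lambda$ of dimension $5$. We have $\bP(\Lambda)\not\subset M^\vee$, since the $\bP^4$'s in $M^\vee$ are parametrized by $M$. So the space $U$ of quadrics through $M^\vee$ embeds in $\Sym^2\Lambda^\vee$. Its annihilator is spanned by the derivatives of the Klein cubic $\sum x_i^2x_{i+1}$. A point of $\bP(\Lambda)\cap M^\vee$ would give a point where the Hessian matrix of this cubic has rank one. The resulting equations $x_i^2=x_{i+1}x_{i+2}$ and $x_ix_{i+2}=0$ have no non-zero solution. So $X_\Lambda$ is a smooth fivefold.

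\emph{Genus $7$, $n=7$.}
We vary a boundary coefficient, in the spirit of \cite{ADL24}. Let $\Lambda_2\subset\Lambda_3$ be a general flag. Both spaces are semistable \cite{SK77}. Put $X=X_{\Lambda_2}=\PG$ and $D=X_{\Lambda_3}$. Let $b_0$ be the largest $b\in[0,3/8]$ with $\delta(X,bD)\ge1$.

Suppose that $b_0<3/8$, and take a rational $b$ slightly larger than $b_0$. The destabilizing test configuration of Theorem~\ref{thm:K}(3) satisfies Condition~\ref{cond}(b). By Proposition~\ref{prop:model}, it is given by an arc of flags in $V^\vee$. Let $h_2,h_3$ be the Pl\"ucker classes. Then $-K-bD=(6-b)H-(1-b)h_2-bh_3$, and the log CM line bundle is
\[
12(6-b)^8\bigl((3-8b)h_2+9bh_3\bigr).
\]
Both coefficients are positive. So invariants not vanishing at $\Lambda_2$ and $\Lambda_3$ give a regular section of a multiple of this bundle. It is constant and non-zero on the product part of the test configuration. The Donaldson--Futaki invariant is a positive multiple of its order at $0$, so it is non-negative. This is a contradiction.

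Thus $(X,\frac38D)$ is K-semistable. The $\beta$-invariant of $D$ for this pair is zero. So the degeneration of the pair to the cone over $D$ is K-semistable, and $D$ is K-semistable by \cite[Proposition 2.11]{LZ22}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

We prove \eqref{eq:goal}. Since $M$ is homogeneous, we may assume that $c\ge1$.

\subsection{Proof for genus $7$ and $8$}
For $g=7$ there is no semistable hyperplane, so $n\le8$. Choose a non-constant invariant $f$ with $f(\Lambda)\ne0$, taking the discriminant if $n=4$. By Proposition~\ref{prop:exist}, $X_\Lambda$ is the central fibre of a family of smooth sections whose other fibres are K-semistable. For this family, $s_f$ has order $0$.

Let $\sX'$ be a K-polystable filling of the punctured family. By Theorem~\ref{thm:K}(4), the order of $s_f$ for $\sX'$ is at most $0$. By Propositions~\ref{prop:model} and \ref{prop:extend}, we conclude that $u(0)\ne0$, and that $\sX'_0=X_{\Lambda'}$ with $f(\Lambda')\ne0$.

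So $\Lambda'$ is semistable. It has the same image as $\Lambda$ in the GIT quotient, since the two arcs are generically $G$-equivalent. Hence a one-parameter subgroup degenerates $\Lambda'$ to a translate of $\Lambda^{\ps}$. By Lemma~\ref{lem:git}(3), it defines a Cohen--Macaulay test configuration of $X_{\Lambda'}$. Its Donaldson--Futaki invariant is zero, because $\lambda=\nu h$ and $\Lambda^{\ps}$ is semistable. As $X_{\Lambda'}$ is K-polystable, the test configuration is normal \cite[Proposition 3.15]{BHJ17} and is a product. Therefore $X_{\Lambda^{\ps}}\simeq X_{\Lambda'}$ is K-polystable.

\subsection{Proof for genus $9$}
By Lemma~\ref{lem:git}(2) we may assume that $\Lambda$ is polystable. By \cite{LPY21} we may assume that $n=4$. We use the finite group of automorphisms found in \cite{DM22}.

Under $\SL_2^3\subset\mathrm{Sp}_6$ we have
\[
V=(U_1\otimes U_2\otimes U_3)\oplus U_1\oplus U_2\oplus U_3 .
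\]
The representation $\bC^2\otimes V^\vee$ is the isotropy representation of the symmetric pair $(F_4,A_1\times C_3)$. It contains $(\bC^2)^{\otimes4}$, which is that of $(D_4,A_1^4)$. Both pairs have rank four. A common Cartan subspace is the space of invariants in $(\bC^2)^{\otimes4}$ of the diagonal quaternion group $Q_8$. Every closed orbit meets it \cite{KR71}. So we may assume that $\Lambda\subset(U_1\otimes U_2\otimes U_3)^\vee$ and that $\Lambda$ is $Q_8$-invariant.

Let $N\subset\{\pm1\}^3$ be the subgroup of triples with product one. Then $N\times Q_8/\{\pm1\}\simeq(\bZ/2)^4$ acts on $X$. The fixed locus in $M$ of $N$ is $(\bP^1)^3$, and that of an involution of $N$ is $\bP^1\times Q^3$. The equations of $X$ are $N$-invariant and $X$ is smooth, so they cut these loci transversally. We obtain an elliptic curve and irreducible surfaces of degree $8$.

An element outside $N$ anticommutes on $V$ with an element of $Q_8$, which exchanges its eigenspaces. So it cannot act trivially on an invariant irreducible subvariety. In particular there is no fixed point. Since $(\bZ/2)^3$ does not act faithfully on $\bP^1$, an invariant rational curve would be fixed pointwise by $N$. So there is no such curve.

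The $N$-invariant linear forms have no common zero on $M$, since their zero locus is torus-invariant and contains no torus-fixed point. They define a finite morphism that factors through $M/N$. So a surface on which $N$ acts faithfully has degree at least $4$. Any other invariant surface has degree $8$. By Lemma~\ref{lem:codim2}, $X$ is K-polystable.

\subsection{Proof for genus $10$}
We may assume that $X=M\cap s^\perp$, with $s$ in the Lie algebra of a maximal torus $\mathbf T\subset G_2$. Since $X$ is smooth, $\alpha(s)\ne0$ for all long roots $\alpha$. The group generated by $\mathbf T$ and the element $-1$ of the Weyl group acts on $X$ (cf.\ \cite{PZ21}).

Let $Z\subset X$ be an invariant irreducible subvariety of dimension at most $2$. Its weight polygon is centrally symmetric, and its vertices are long roots. If it were a segment $[-\alpha,\alpha]$, then $Z$ would be the conic of nilpotent elements in the $\mathfrak{sl}_2$ of $\alpha$. This conic does not lie in $s^\perp$.

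So the polygon contains a rectangle of long roots, which has normalized area $12$, and $Z$ is the closure of a two-dimensional $\mathbf T$-orbit. The differences of the vertices of the rectangle span a lattice of index $6$. Hence the order of the stabilizer divides $6$. If it is at most $2$, then $\deg Z\ge6$. Otherwise $Z$ is fixed by the centre of $\SL_3\subset G_2$. Then $Z$ is a smooth hyperplane section of the flag threefold, and $\deg Z=6$. By Lemma~\ref{lem:codim2}, $X$ is K-polystable. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Remarks}\label{sect:remarks}

\subsection{Remark on fourfolds of genus $7$}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first assertion follows from Lemma~\ref{lem:git}(2). Let $(g,n)=(7,4)$. By the same lemma, it is enough to show that a one-parameter subgroup fixing a smooth section $X_\Lambda$ is trivial. Then every such $\Lambda$ is stable, and $X_\Lambda$ has finite automorphism group.

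The subgroup fixes each of the $12$ points $[p]$ of $\bP(\Lambda)\cap M^\vee$. These form an arithmetically Gorenstein set with $h$-vector $(1,5,5,1)$. So they span $\Lambda$, and the squares $p^2$ satisfy a unique linear relation, which involves all of them. Hence all the $p$ have the same weight. This weight is zero by semistability. The standard representation of $\mathrm{SO}_{10}$ embeds in $\Sym^2\Lambda^\vee$ as the quadrics through the points. So the subgroup is trivial.
\end{proof}

\subsection{Remark on singular sections}
Theorem~\ref{thm:main} does not extend to all linear sections. Let $g=7$, and let $\Lambda\subset V_y^\vee$ be a general subspace of dimension $6$. It is fixed by the involution $(z,y)\mapsto(z,-y)$, whose centralizer has type $A_1\times A_1\times A_3$. The annihilator of $\Lambda$ in $V_y$ is a pencil of $2\times4$ matrices, and their $4\times4$ determinant is a non-vanishing invariant of the centralizer. By Luna's criterion, $\Lambda$ is semistable for $G$. But $X_\Lambda$ contains the quartic fourfold $W$, so it is not a Fano fourfold of degree $12$.

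\end{document}
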